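\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ch}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\title[Critical decay for generalized bounded variation]{The critical decay for recursion coefficients of generalized bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Orthogonal polynomial, bounded variation, Wigner--von Neumann potential, small divisors}
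\subjclass[2020]{42C05, 47B36}

\begin{document}

\begin{abstract}
Lukic proved that Jacobi or Verblunsky coefficients of generalized bounded variation preserve the absolutely continuous spectrum, and produce no singular continuous spectrum, if they satisfy an $\ell^p$ condition. We find the optimal decay condition for the first conclusion. It is
\[
\sum_{k=1}^\infty k^{d-1}\varepsilon_{k!}^{\,\nu}<\infty,
\]
where $\varepsilon_n$ is the decreasing rearrangement of the perturbation, $d$ is the number of independent phases, and $\nu=2$, except that $\nu=1$ on the real line when $0$ is a phase. Sufficiency holds with no arithmetic assumption. When the series diverges, sums of Wigner--von Neumann type terms give purely singular measures for almost all phases. For example, if $\phi/2\pi$ is badly approximable, the potential $\cos(n\phi)/\log^\gamma(n+1)$ has absolutely continuous spectrum exactly when $\gamma>1/2$.

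We also bound the Hausdorff dimension of the singular part, and we exclude singular continuous spectrum under a condition weaker than every $\ell^p$ condition.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns orthogonal polynomials on the unit circle (OPUC) and on the real line (OPRL) whose recursion coefficients oscillate and converge very slowly. Background on both families can be found in \cite{OPUC1,OPUC2,Rice}.

For OPUC, $d\mu=w\,\frac{d\eta}{2\pi}+d\mu_s$ is the Lebesgue decomposition of an infinitely supported probability measure on $\partial\mathbb D$. Its orthonormal polynomials $\varphi_n$ and Verblunsky coefficients $\alpha_n\in\mathbb D$ are related by
\begin{equation}\label{szego}
(1-|\alpha_n|^2)^{1/2}\varphi_{n+1}(z)=z\varphi_n(z)-\bar\alpha_n\varphi_n^*(z),
\end{equation}
where $\varphi_n^*(z)=z^n\overline{\varphi_n(1/\bar z)}$. For OPRL, $d\mu=w\,dx+d\mu_s$ is a probability measure on $\R$ with infinite compact support. Its orthonormal polynomials $p_n$ and Jacobi coefficients $a_n>0$, $b_n\in\R$ are related by
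\begin{equation}\label{jacobi}
a_{n+1}p_{n+1}(x)=(x-b_{n+1})p_n(x)-a_np_{n-1}(x).
\end{equation}
We work with the following class of sequences \cite{Won,L1}.

\begin{defn}
Let $A\subset\R$ be finite. A sequence has \emph{generalized bounded variation} with phases in $A$, or belongs to $GBV(A)$, if it is a finite sum of sequences $\beta^{(l)}$ such that
\[
\sum_n\bigl|e^{i\phi_l}\beta^{(l)}_{n+1}-\beta^{(l)}_n\bigr|<\infty,\qquad \phi_l\in A.
\]
\end{defn}

Lukic \cite{L1} showed that if $\{\alpha_n\}$, or $\{a_n-1\}$ and $\{b_n\}$, lie in $GBV(A)\cap\ell^p$ with $p<\infty$, then on $\partial\mathbb D$, or on $(-2,2)$, the measure is absolutely continuous with a continuous positive density outside an explicit finite set. Our purpose is to describe what happens beyond $\ell^p$.

Let $\T=\R/2\pi\Z$, and let $\Gamma$ be the subgroup of $\T$ generated by $A-A$ for OPUC and by $A$ for OPRL. Its \emph{rank} is the largest number of its elements that are linearly independent over $\Z$. We always assume that $|\alpha_n|$, respectively $|a_n-1|+|b_n|$, tends to $0$, and we write
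\[
\varepsilon_1\ge\varepsilon_2\ge\cdots
\]
for the decreasing rearrangement of that sequence. Finally, put
\[
\nu=\begin{cases}1&\text{for OPRL with }A\cap2\pi\Z\ne\emptyset,\\ 2&\text{in all other cases.}\end{cases}
\]

\begin{thm}[OPUC]\label{T1}
Let $\{\alpha_n\}\in GBV(A)$ tend to $0$, and let $\Gamma$ have rank at most $d$, where $d\ge1$. Suppose that for some $s\in(0,1]$,
\begin{equation}\label{condUC}
\sum_{k=1}^\infty k^{d-1}\varepsilon_{k!}^{\,2s}<\infty.
\end{equation}
Then there is a set $S$ of zero $s$-dimensional Hausdorff measure such that
\begin{enumerate}[\rm(i)]
\item $\mu_s(\partial\mathbb D\setminus S)=0$;
\item $w>0$ almost everywhere on $\partial\mathbb D$;
\item $|\varphi_n(z)|$ has a finite positive limit for every $z\in\partial\mathbb D\setminus S$.
\end{enumerate}
\end{thm}

\begin{thm}[OPRL]\label{T2}
Let $a_n\to1$ and $b_n\to0$. Let $\{b_n\}$ and one of $\{a_n-1\}$, $\{a_n^2-1\}$ belong to $GBV(A)$, and let $\Gamma$ have rank at most $d$, where $d\ge1$. Suppose that for some $s\in(0,1]$,
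\begin{equation}\label{condRL}
\sum_{k=1}^\infty k^{d-1}\varepsilon_{k!}^{\,\nu s}<\infty.
\end{equation}
Then there is a set $S$ of zero $s$-dimensional Hausdorff measure such that
\begin{enumerate}[\rm(i)]
\item $\mu_s((-2,2)\setminus S)=0$;
\item $w>0$ almost everywhere on $(-2,2)$;
\item $p_n(x)^2-xp_n(x)p_{n-1}(x)+p_{n-1}(x)^2$ has a finite positive limit for every $x\in(-2,2)\setminus S$.
\end{enumerate}
\end{thm}

\begin{remark}
An $\ell^p$ condition gives $\varepsilon_n=O(n^{-1/p})$, so it implies these hypotheses for every $s$. Logarithmic decay is already enough: if $\varepsilon_n=O((\log n)^{-\gamma})$ with $\gamma>d/\nu$, then the theorems apply, and $\mu_s$ is carried by a set of Hausdorff dimension at most $d/(\nu\gamma)$. For $d\ge2$ they also apply at $\gamma=d/\nu$.
\end{remark}

Absence of singular continuous spectrum also extends beyond $\ell^p$. Call $A=\{\phi_l\}$ \emph{Diophantine} if there are $c,D>0$ such that each integer combination $\sum m_l\phi_l\notin2\pi\Z$ has distance at least $c(\sum|m_l|)^{-D}$ from $2\pi\Z$.

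\begin{thm}\label{T3}
For every finite $A$ there is a nondecreasing function $q(n)\to\infty$ with the following property. In Theorem~\ref{T1} or \ref{T2}, replace \eqref{condUC} or \eqref{condRL} by
\begin{equation}\label{condsc}
\varepsilon_n\le n^{-1/q(n)}\qquad\text{for all large }n.
\end{equation}
Then $\mu$ has no singular continuous part. For OPUC, its atoms have the form $e^{i\eta}$ with $\eta\in A+\Gamma$. For OPRL, its atoms in $(-2,2)$ have the form $2\cos(\eta/2)$ with $\eta\in\Gamma$ modulo $2\pi$.

If $A$ is Diophantine, one can take $q(n)=\exp((\log\log n)^\gamma)$ for any $\gamma\in(0,1)$.
\end{thm}

Next we turn to optimality. Fix $d\ge1$ and real numbers $\lambda_0,\dots,\lambda_d$ with $\lambda_1\cdots\lambda_d\ne0$. Fix a positive sequence $f$ such that, for some $\kappa\in(0,1]$,
\begin{equation}\label{reg}
f_n\to0,\qquad 0\le f_n-f_{n+1}=O(n^{-\kappa}).
\end{equation}
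Every positive convex sequence tending to $0$ qualifies. For $\phi,\theta_0\in\T^d$, let
\begin{equation}\label{model}
V_n=f_nW(\theta_0+n\phi),\qquad W(\theta)=\lambda_0+\sum_{l=1}^d\lambda_l\cos\theta_l.
\end{equation}
For OPUC take $\alpha_n=V_n$, assuming $f_0\max|W|<1$. For OPRL take $a_n=1$ and $b_{n+1}=V_n$. The phases are $\pm\phi_l$, together with $0$ if $\lambda_0\ne0$. We consider only \emph{independent} $\phi$, meaning that $\phi_1,\dots,\phi_d,2\pi$ are linearly independent over $\mathbb Q$. Then $\Gamma$ has rank $d$, and $\nu=1$ exactly for OPRL with $\lambda_0\ne0$.

\begin{thm}\label{T4}
For the coefficients \eqref{model}, the following hold for both OPUC and OPRL.
\begin{enumerate}[\rm(i)]
\item If $\sum_k k^{d-1}f_{k!}^{\,\nu}=\infty$, then for almost every $\phi$ and every $\theta_0$, the measure $\mu$ is purely singular. For $d=1$, this holds whenever $\phi/2\pi$ is badly approximable.
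\item If $f\notin\ell^p$ for all $p<\infty$, then for every independent $\phi$ and every $\theta_0$, the essential infimum of $w$ over each interval is $0$.
\end{enumerate}
\end{thm}

\begin{remark}
Let $f'$ be any nonincreasing sequence tending to $0$ for which the series in (i) diverges. Linear interpolation of the values $f_{k!}=f'_{(k+1)!}$ gives a sequence $f\le f'$ which satisfies \eqref{reg} and for which the series still diverges. So no weaker bound on the decay can replace the case $s=1$ of \eqref{condUC} or \eqref{condRL}. Part (ii) shows that a continuous positive density, as in \cite{L1}, cannot be expected outside the $\ell^p$ classes.
\end{remark}

\begin{cor}[Discrete Schr\"odinger operators]\label{C5}
Let $f$ be positive and satisfy \eqref{reg}, let $\phi/2\pi$ be badly approximable, and consider on a half-line
\[
(Hu)_n=u_{n+1}+u_{n-1}+f_n\cos(n\phi+\theta_0)\,u_n.
\]
Then
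\[
\sigma_{\rm ac}(H)=\begin{cases}[-2,2]&\text{if }\sum_k f_{k!}^2<\infty,\\ \emptyset&\text{if }\sum_k f_{k!}^2=\infty.\end{cases}
\]
In the second case, for a dense $G_\delta$ set of boundary conditions, the spectrum in $[-2,2]$ is purely singular continuous.
\end{cor}

The use of bounded variation in spectral theory goes back to Weidmann \cite{Wei}, with versions for OPRL and OPUC in \cite{MN,PS}. Wong \cite{Won} treated several phases in $\ell^2$, Janas--Simonov \cite{JS} treated a Wigner--von Neumann potential in $\ell^3$, and Lukic \cite{L1} reached all $\ell^p$. Eigenvalues at resonances of higher order were constructed in \cite{Kr2,L2}. The closest later results are those of Lukic \cite{L3} and Lukic--Ong \cite{LO}. They allow infinitely many phases and, in \cite{LO}, a periodic background, and they bound the Hausdorff dimension of the singular part. Both keep the $\ell^p$ assumption.

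A question of Last, recorded in \cite{L1}, asks how fast a monotone $f_n$ must decay for a potential $f_nW_n$ to have no singular continuous spectrum. The corresponding question for the preservation of absolutely continuous spectrum is discussed in \cite{L3}. Any decay suffices for periodic $W_n$ \cite{GN}, and $\ell^2$ is critical for random $W_n$ \cite{KLS}. For the quasi-periodic sequences \eqref{model}, Theorems~\ref{T2} and \ref{T4} answer the second question. On the first question, Theorem~\ref{T3} and Corollary~\ref{C5} give bounds from both sides, but we do not determine the critical rate.

Our method differs from the Pr\"ufer variable iteration of \cite{L1}. We freeze the amplitudes, conjugate the resulting quasi-periodic transfer matrices almost to rotations, and use bounded variation to compare the conjugations at neighboring sites. The conjugation is adapted from reducibility theory \cite{Eli}. In particular, Lemma~\ref{Lelim} is a variant of the removal of nonresonant terms by Hou--You \cite{HY}, and reduction up to an exponentially small error appears in \cite{JRV}. What we need in addition is that the admissible divisors can be as small as a constant times the $\nu$-th power of the amplitude. For the converse, we use spectral gaps of the frozen problem as barriers, an idea found in Simon--Spencer \cite{SS}, Last \cite{Last} and Kr\"uger \cite{Kr1}.

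Informally, the factorial arises as follows. At amplitude $t$, a resonance of order $k$ opens a gap of size roughly $t^k$, displaced by roughly $t^\nu$. The gap starts to matter at the site $n$ where $f_n^k$ reaches a fixed negative power of $n$, which in the critical regime means $\log n\asymp\log k!$. From then on it sweeps an interval of length about $f_n^\nu$. There are about $k^{d-1}$ such resonances, so our series is the total length of the swept intervals.

Sections 2--4 set up a common framework for OPUC and OPRL. Section 5 proves Theorems~\ref{T1} and \ref{T2}, and Section 6 proves Theorem~\ref{T3}. Section 7 analyzes one gap, and Section 8 proves Theorem~\ref{T4} and Corollary~\ref{C5}.

\section{Generalized Bounded Variation and Rearrangements}

For OPUC, replacing $\alpha_n$ by $e^{i(n+1)\phi_1}\alpha_n$ rotates the measure and replaces $A$ by $A-\phi_1$. In proving Theorems~\ref{T1}--\ref{T3} we may therefore assume that $A$ generates $\Gamma$ in both settings.

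For OPUC, decompose $\alpha_n$ into constituents $\beta_n^{(l)}$ whose phases are distinct modulo $2\pi$. For OPRL, do this separately for $b_{n+1}$ and for $a_{n+1}-1$ or $a_{n+1}^2-1$. Collect all the constituents into a vector $\beta_n\in\mathbb C^L$, $n\ge0$, and give $\mathbb C^L$ the maximum norm. Then
\begin{equation}\label{BV}
\sum_n|\beta_{n+1}-U\beta_n|<\infty,\qquad U=\diag(e^{-i\phi_1},\dots,e^{-i\phi_L}).
\end{equation}
The following lemma is a rearranged form of \cite[Lemma 2.1]{L1}.

\begin{lemma}\label{Lrearr}
We have $\beta_n\to0$, and the decreasing rearrangement $\beta_1^\downarrow\ge\beta_2^\downarrow\ge\cdots$ of $|\beta_n|$ satisfies
\[
\beta^\downarrow_{(L+1)n}\le C(\varepsilon_n+1/n).
\]
\end{lemma}

\begin{proof}
Let $y=\sum_j\beta^{(j)}$ be one of the decompositions, and let $\mathsf S$ be the shift. Since $(\mathsf S-e^{-i\phi_j})\beta^{(j)}\in\ell^1$, we have $P(\mathsf S)\beta^{(j)}-P(e^{-i\phi_j})\beta^{(j)}\in\ell^1$ for every polynomial $P$. Take $P$ of degree less than $L$ with $P(e^{-i\phi_j})=\delta_{jl}$. Then $\beta^{(l)}-P(\mathsf S)y\in\ell^1$. Consequently
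\[
|\beta_m|\le C(y'_m+\dots+y'_{m+L-1})+y''_m,
\]
where $y'\ge0$ has rearrangement $\varepsilon$ and $0\le y''\in\ell^1$. Fewer than $n$ terms of $y'$ exceed $\varepsilon_n$, and fewer than $n$ terms of $y''$ exceed $\|y''\|_1/n$. The lemma follows.
\end{proof}

For $\omega\in\Gamma$, define its \emph{order} $|\omega|$ as the least value of $\sum|m_l|$ over integer representations $\omega=\sum m_l\phi_l$ in $\T$. The order is subadditive. Since $\Gamma$ is finitely generated and has rank at most $d$,
\begin{equation}\label{count}
\#\{\omega\in\Gamma:|\omega|\le N\}\le CN^d\qquad(N\ge1).
\end{equation}
We measure distances in $\T$ by $\ch{\eta}=|e^{i\eta}-1|$.

\section{Transfer Matrices}

We identify $\eta\in(0,2\pi)$ with its class in $\T$, and also with the point $e^{i\eta}$ for OPUC or $x=2\cos(\eta/2)$ for OPRL. Let
\[
R(\eta)=\diag(e^{i\eta/2},e^{-i\eta/2}).
\]
Define one-step matrices in $SU(1,1)$ by
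\begin{align*}
M_n(\eta)&=\frac1{\sqrt{1-|\alpha_n|^2}}\begin{pmatrix}1&-\bar\alpha_n\\-\alpha_n&1\end{pmatrix}R(\eta)&&\text{for OPUC},\\
M_n(\eta)&=\frac1{a_{n+1}}\,Q^{-1}\begin{pmatrix}x-b_{n+1}&-1\\a_{n+1}^2&0\end{pmatrix}Q&&\text{for OPRL},
\end{align*}
where $Q=\left(\begin{smallmatrix}e^{i\eta/2}&e^{-i\eta/2}\\1&1\end{smallmatrix}\right)$. Put $T_n=M_{n-1}\cdots M_0$, and note that $\|T_n^{-1}\|=\|T_n\|$. By \eqref{szego} and \eqref{jacobi},
\begin{equation}\label{polys}
\binom{\varphi_n}{\varphi_n^*}=e^{in\eta/2}\,T_n\binom11,\qquad\binom{p_n}{a_np_{n-1}}=QT_nQ^{-1}\binom10.
\end{equation}
We will use two standard links between $T_n$ and $\mu$. The second follows Last--Simon \cite{LS} and involves
\[
\Phi(\eta)=\sum_{n\ge1}n^{-2}\|T_n(\eta)\|^2.
\]

\begin{lemma}\label{Lspec}
\begin{enumerate}[\rm(i)]
\item The set $\{\eta:\sup_n\|T_n(\eta)\|<\infty\}$ has zero $\mu_s$-measure, and $w>0$ almost everywhere on it.
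\item $\Phi<\infty$ almost everywhere on $\{w>0\}$. If $w$ has positive essential infimum on a compact interval $I\subset(0,2\pi)$, then $\int_I\Phi^{1/5}d\eta<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), see \cite{KP,Sim} for OPRL, and \cite{GN} or \cite[Sections 10.8--10.9]{OPUC2} for OPUC.

For (ii), let $\mathcal F$ be the boundary value of the Carath\'eodory function or Stieltjes transform of $\mu$. Up to a constant factor and a shift of index, the second kind polynomials are orthonormal for a measure whose density is a constant multiple of $w/|\mathcal F|^2$. On a compact interval $I\subset(0,2\pi)$, the polynomials of the first and second kinds with indices $n$ and $n-1$ control $\|T_n\|$. Hence
\[
\sup_n\int_I\frac{\|T_n\|^2\,w}{1+|\mathcal F|^2}\,d\eta<\infty,
\]
and so $\Phi w/(1+|\mathcal F|^2)\in L^1(I)$. This gives the first claim. By Kolmogorov's theorem, $(1+|\mathcal F|^2)^{1/4}\in L^1(I)$, so H\"older's inequality gives the second.
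\end{proof}

For OPUC, $\alpha_n$ is the sum of the coordinates of $\beta_n$. For OPRL, each of the two decomposed sequences is the real part of a sum of coordinates of $\beta_n$. Substituting these expressions, we can write
\[
M_n(\eta)=M(\eta,\beta_n).
\]
Here $M(\eta,\xi)$ is a power series in $\xi,\bar\xi$ which converges near $\xi=0$ and is holomorphic in $\eta$ near $(0,2\pi)$. It satisfies $M(\eta,0)=R(\eta)$, and it takes values in $SU(1,1)$ for real $\eta$.

\section{Removing Nonresonant Terms}

Under $\xi\mapsto U\xi$, the monomial $\xi^{\mathbf i}\bar\xi^{\mathbf j}$ is multiplied by $e^{i\omega}$, where $\omega=\sum_l(\mathbf j_l-\mathbf i_l)\phi_l\in\Gamma$. We call $\omega$ its \emph{frequency}. The order $|\omega|$ is at most the degree of the monomial. For a power series $F=\sum F_{\mathbf{ij}}\xi^{\mathbf i}\bar\xi^{\mathbf j}$ with $2\times2$ matrix coefficients, and for $r>0$ and $\rho\ge1$, let
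\[
\|F\|_{r,\rho}=\sum|F_{\mathbf{ij}}|\,r^{|\mathbf i|+|\mathbf j|}\rho^{|\omega|},
\]
where $|F_{\mathbf{ij}}|$ is the sum of the moduli of the entries. This norm is complete, submultiplicative, and invariant under $F\mapsto F\circ U$. Moreover,
\[
\|F\|_{r,1}\le\|F\|_{r,\rho}\le\|F\|_{r\rho,1}.
\]
Let $F^\sharp=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\bar F\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then $SU(1,1)$ is defined by $F^\sharp=F$ and $\det F=1$. We write $O_j$ for a series with no monomials of degree less than $j$.

A \emph{term} is a monomial placed in one of the four matrix positions. The operator
\[
\cD_\eta Y=(Y\circ U)R(\eta)-R(\eta)Y
\]
multiplies each term by a scalar. For real $\eta$, the modulus of that scalar is called the \emph{divisor} of the term. It equals
\[
\ch\omega\ \text{on the diagonal},\qquad\ch{\omega-\eta}\ \text{at }(1,2),\qquad\ch{\omega+\eta}\ \text{at }(2,1).
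\]
For real $\eta$, the operator $\cD_\eta$ commutes with $\sharp$.

The number $\nu$ enters through one observation: \emph{if $\nu=2$, then $M$ has no diagonal linear term of frequency $0$}. Indeed, for OPUC the linear part of $M$ is off-diagonal, and for OPRL with $\nu=2$ no linear monomial has frequency $0$.

Call a compact interval $I\subset(0,2\pi)$ \emph{admissible} if it contains no $\omega\in\Gamma$ with $|\omega|\le2$. The interiors of countably many admissible intervals cover all but finitely many points. We fix such an $I$, and constants may depend on it.

\begin{lemma}\label{Lnf}
There are polynomials $Y_0(\eta,\xi)$ and $\sigma(\eta,\xi)$ in $\xi,\bar\xi$, of degree at most $2$, without constant terms, and holomorphic in $\eta$ near $I$, such that
\begin{equation}\label{nf}
e^{-Y_0\circ U}Me^{Y_0}=R(\eta+\sigma)+O_3.
\end{equation}
The scalar polynomial $\sigma$ contains only monomials of frequency $0$ and degree at least $\nu$. For real $\eta$, $\sigma$ is real and $Y_0^\sharp=Y_0$.
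\end{lemma}

\begin{proof}
Start with $Y_0=0$ and $\sigma=0$, and perform the following step for $j=1,2$. Suppose that $Y_0$ is traceless and that the left side of \eqref{nf} equals $(\one+H+O_{j+1})R(\eta+\sigma)$, with $H$ homogeneous of degree $j$. Then $H$ is traceless, and $H^\sharp=H$ for real $\eta$. So its diagonal part of frequency $0$ is $H^0=\frac i2\sigma_j\diag(1,-1)$, with $\sigma_j$ real for real $\eta$.

All other terms of degree $j$ have nonzero divisors on $I$. Hence we can solve $\cD_\eta Y_j=(H-H^0)R(\eta)$ term by term. The solution is traceless, and $Y_j^\sharp=Y_j$ for real $\eta$. Adding $Y_j$ to $Y_0$ changes the left side of \eqref{nf} by $-\cD_\eta Y_j+O_{j+1}$, so it becomes $(\one+O_{j+1})R(\eta+\sigma+\sigma_j)$. By the observation above, $\sigma_1=0$ if $\nu=2$.
\end{proof}

\begin{lemma}\label{Lelim}
There are constants $c_0\in(0,1)$ and $C$ with the following property. Let $\eta_0\in I$, $0<\delta\le1$, $0<r\le c_0$, and $r^\nu\le c_0\delta$. Let $\Pi$ be the projection onto a $\sharp$-invariant set of terms whose divisors at $\eta_0$ are at least $\delta$. Then for $\eta=\eta_0+\Delta$ with complex $|\Delta|<c_0\delta$, there are series $B$ and $Z$, holomorphic in $\Delta$, such that
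\begin{equation}\label{conj}
MB=(B\circ U)\widehat M,\qquad\widehat M=R(\eta+\sigma)+Z,
\end{equation}
and
\begin{enumerate}[\rm(i)]
\item $B(0)=\one$ and $\|B-\one\|_{r,1}\le Cr$;
\item $\Pi Z=0$, $Z=O_3$, $\|Z\|_{r,1}\le Cr^3$, and $\|Z\|_{r,r^{-1/3}}\le1$;
\item $B^\sharp=B$ and $Z^\sharp=Z$ for real $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $R=R(\eta_0)$ and $\cD=\cD_{\eta_0}$, and in this proof let $\|\cdot\|=\|\cdot\|_{r,r^{-1/3}}$. Write \eqref{nf} as $R+P$ with $P=P_0+P_1$, where $P_0=R(\eta+\sigma)-R$ and $P_1=O_3$. The series $P_0$ is diagonal of frequency $0$, so $\Pi P_0=0$ and $\|P_0\|\le C(|\Delta|+r^\nu)$. Also,
\[
\|P_1\|\le\|P_1\|_{r^{2/3},1}\le Cr^2.
\]
For small $c_0$, therefore, $\|P_0\|+\|P_1\|\le\delta/16$.

For a series $F$, put $Y=\cD^{-1}\Pi F$, so that $\|Y\|\le\|F\|/\delta$. The equation
\[
(R+P)(\one+Y)=(\one+Y\circ U)(R+F-\Pi F)
\]
is equivalent to
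\begin{equation}\label{fix}
F=P+PY-(Y\circ U)(F-\Pi F).
\end{equation}
On the ball $\|F\|\le\delta/8$, the right side has norm at most $\frac\delta{16}(1+\frac18+\frac28)$ and Lipschitz constant at most $\frac1{16}+\frac28$. So iteration from $F=P$ converges to a solution in that ball. Each iterate is holomorphic in $\Delta$, is $\sharp$-invariant for real $\Delta$, and satisfies $F-P_0=O_3$. The solution inherits these properties.

Estimating \eqref{fix} in the norm $\|\cdot\|_{r,1}$ gives
\[
\|F-P\|_{r,1}\le\tfrac{3}{16}\delta\,\|Y\|_{r,1}\le\tfrac3{16}\|F-P_0\|_{r,1}.
\]
Hence $\|F-P_0\|_{r,1}\le2\|P_1\|_{r,1}\le Cr^3$, and $\|Y\|_{r,1}\le Cr^3/\delta\le Cr$. Now take $B=e^{Y_0}(\one+Y)$ and $Z=(1-\Pi)(F-P_0)$.
\end{proof}

The last bound in (ii) will be used in the following form: for $|\xi|\le r$, the terms of $Z$ with $|\omega|\ge N$ contribute at most $r^{N/3}$ to $Z(\xi)$.

\section{Proof in the Convergent Case}

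We first prove a bound on $T_n$ that requires no rate of decay. With $C_1=64/c_0$, define
\[
\cN(\eta,r)=\min\{|\omega|:\omega\in\Gamma,\ \ch{\eta-\omega}<C_1r^\nu\},
\]
where $\min\emptyset=\infty$. This is nonincreasing in $r$. Put $\mathfrak e(\eta,r)=r^{\cN(\eta,r)/4}$ for $0\le r<1$, and $\mathfrak e(\eta,r)=1$ for $r\ge1$.

\begin{lemma}\label{Lgrowth}
There is a constant $C$ such that for all $\eta\in I$ and all $n$,
\begin{equation}\label{growth}
\log\|T_n(\eta)\|\le C+C\sum_{m<n}\mathfrak e(\eta,|\beta_m|).
\end{equation}
If $\sum_m\mathfrak e(\eta,|\beta_m|)<\infty$, then $\|T_n(\eta)u\|$ has a finite positive limit for each vector $u\ne0$.
\end{lemma}

\begin{proof}
For small $r$, apply Lemma~\ref{Lelim} with $\eta_0=\eta$, $\Delta=0$, and $\delta=r^\nu/c_0$. Let $\Pi$ select all off-diagonal terms with divisor at least $\delta$. No diagonal terms are selected, which is why we need no arithmetic condition on $A$.

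Put $B_r=B/\sqrt{\det B}\in SU(1,1)$. By (i), $B_r(0)=\one$, and $B_r$ is Lipschitz on $|\xi|\le r/2$ with a constant independent of $r$ and $\eta$. Suppose that $r/8\le|\xi|\le r/2$. Then $\delta\le C_1|\xi|^\nu$, so every off-diagonal term of $Z$ has order at least $\cN(\eta,|\xi|)$. Also $r^{1/3}\le|\xi|^{1/4}$ if $r$ is small. A matrix in $SU(1,1)$ with off-diagonal entry $g$ has norm $|g|+\sqrt{1+|g|^2}\le e^{|g|}$. Thus \eqref{conj} gives
\begin{equation}\label{frozen}
\log\bigl\|B_r(U\xi)^{-1}M(\eta,\xi)B_r(\xi)\bigr\|\le C\,\mathfrak e(\eta,|\xi|).
\end{equation}

Next we choose $r$ as a function of the site. Take $n_0$ so large that $4|\beta_n|$ is small enough for the preceding argument whenever $n\ge n_0$. Given $n_j$, let $n_{j+1}$ be the first $n>n_j$ with
\[
\bigl||\beta_n|-|\beta_{n_j}|\bigr|\ge\tfrac12|\beta_{n_j}|.
\]
It exists because $\beta_n\to0$. By \eqref{BV}, the sequence $|\beta_n|$ has bounded variation, so $\sum_j|\beta_{n_j}|<\infty$.

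For $n_j\le n<n_{j+1}$, put $r=4|\beta_{n_j}|$, $G_n=B_r(\beta_n)$, and $G_n'=B_r(U\beta_n)$. Note that $r/8\le|\beta_n|\le r/2$. If $\beta_{n_j}=0$, the block has a single site, at which $M_n=R(\eta)$, and we take $G_n=G_n'=\one$. Inside a block,
\[
\|G_{n+1}-G_n'\|\le C|\beta_{n+1}-U\beta_n|.
\]
At the last site of the $j$-th block, the left side is at most $C(|\beta_{n_j}|+|\beta_{n_{j+1}}|)$. Hence $\sum_n\|G_{n+1}-G_n'\|\le C$. By \eqref{frozen},
\[
\log\|G_{n+1}^{-1}M_nG_n\|\le C\|G_{n+1}-G_n'\|+C\,\mathfrak e(\eta,|\beta_n|).
\]
Summation proves \eqref{growth}. Since these matrices have the same norms as their inverses, the right side also bounds the absolute increment of $\log\|G_n^{-1}T_nu\|$. As $G_n\to\one$, the last claim follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T1} and \ref{T2}]
Let $r_k=\beta^\downarrow_{k!}$. By Lemma~\ref{Lrearr}, $\sum k^{d-1}r_k^{\nu s}<\infty$. Since $r_k$ is nonincreasing and $\nu s\le2$, it follows that $r_k\le k^{-1/2}$ for large $k$.

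Let $E_I$ be the set of $\eta\in I$ such that
\begin{equation}\label{limsup}
\ch{\eta-\omega}<C_1r_{\lceil|\omega|/16\rceil}^{\,\nu}
\end{equation}
for infinitely many $\omega\in\Gamma\setminus\{0\}$. By \eqref{count} and monotonicity,
\[
\sum_{\omega\ne0}r_{\lceil|\omega|/16\rceil}^{\,\nu s}\le C\sum_{j\ge0}2^{jd}r_{2^j}^{\,\nu s}\le C\sum_{k\ge1}k^{d-1}r_k^{\nu s}<\infty.
\]
So $E_I$ has zero $s$-dimensional Hausdorff measure.

Let $\eta\in I\setminus(E_I\cup\Gamma)$. If $|\omega|\le16k$ and $\ch{\eta-\omega}<C_1r_k^\nu$, then $\omega$ is $0$ or one of the finitely many solutions of \eqref{limsup}. These points have positive distance from $\eta$, while $r_k\to0$. Thus $\cN(\eta,r_k)>16k$ for large $k$. For such $k$ and for $k!\le n<(k+1)!$, we get $\mathfrak e(\eta,\beta_n^\downarrow)\le r_k^{4k}\le k^{-2k}$. Therefore
\[
\sum_m\mathfrak e(\eta,|\beta_m|)=\sum_n\mathfrak e(\eta,\beta^\downarrow_n)\le C(\eta)+\sum_k(k+1)!\,k^{-2k}<\infty.
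\]
Let $S$ correspond to the union of $\Gamma$ and the sets $E_I$, over a countable cover by admissible intervals. Lemmas~\ref{Lgrowth} and \ref{Lspec}(i) give parts (i) and (ii) of both theorems. Part (iii) follows from Lemma~\ref{Lgrowth} and \eqref{polys}. For OPRL we use here that $a_n\to1$ and that, for real $y_1,y_2$, the quantity $\|Q^{-1}(y_1,y_2)^T\|^2$ is a fixed multiple of $y_1^2-xy_1y_2+y_2^2$.
\end{proof}

\section{Excluding the Singular Continuous Part}

The exceptional set just constructed may be uncountable. To prove Theorem~\ref{T3}, we estimate the $\mu$-measure of the intervals that cover such a set. The tool is a standard Christoffel function bound.

\begin{lemma}\label{Lmass}
Let $\eta\in I$ and $0<\ell\le1$, and suppose that $\|T_j(\eta)\|\le\Lambda$ for $0\le j\le1/\ell$. Then $J=\{\eta'\in I:\ch{\eta'-\eta}\le\ell\}$ satisfies $\mu(J)\le C\Lambda^6\ell$.
\end{lemma}

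\begin{proof}
Let $n=\lfloor c/(\ell\Lambda^4)\rfloor$ with a small constant $c$. If $n=0$, the claim follows from $\mu(J)\le1$. Otherwise, for $\eta'\in J$ and $j\le n$, the matrix $T_j(\eta)^{-1}T_j(\eta')$ is the ordered product over $m<j$ of
\[
\one+T_{m+1}(\eta)^{-1}\bigl(M_m(\eta')-M_m(\eta)\bigr)T_m(\eta)=\one+O(\ell\Lambda^2).
\]
Hence $\|T_j(\eta')-T_j(\eta)\|\le Cc/\Lambda$.

Let $\mathbf p(\eta)\in\mathbb C^{n+1}$ list the values of the orthonormal polynomials of degrees $0,\dots,n$. By \eqref{polys},
\[
\|\mathbf p(\eta)\|\ge\frac{\sqrt n}{C\Lambda},\qquad\|\mathbf p(\eta')-\mathbf p(\eta)\|\le\frac{Cc\sqrt n}{\Lambda}.
\]
For small $c$, this gives $|\mathbf p(\eta)^*\mathbf p(\eta')|\ge\frac12\|\mathbf p(\eta)\|^2$ on $J$. By orthonormality, the square of the left side has $\mu$-integral $\|\mathbf p(\eta)\|^2$. So $\mu(J)\le4\|\mathbf p(\eta)\|^{-2}\le C\Lambda^2/n\le C\Lambda^6\ell$.
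\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
We begin by choosing $q$. It will be defined for $n\ge3$, nondecreasing and unbounded, with $1\le q(n)\le\sqrt{\log n}$ for large $n$. For large $N$, put
\begin{align*}
\delta_N&=\min\bigl(\{1\}\cup\{\ch\omega:0<|\omega|\le2N\}\bigr),\\
m_N&=\#\{n\ge3:n^{-1/(2q(n))}\ge\delta_N/N\},\\
n_N&=\max\{n:q(n)\le N/16\}.
\end{align*}
We require that
\begin{equation}\label{qcond}
\log n_N\ge N^2(1+m_N)\qquad\text{for all large }N.
\end{equation}
If $q(n)\le\sqrt{\log n}$ for all $n\ge3$, then $m_N\le\exp(4\log^2(N/\delta_N))$. This bound does not involve $q$, so \eqref{qcond} holds whenever $q$ grows slowly enough. If $A$ is Diophantine and $q(n)=\exp((\log\log n)^\gamma)$, then $\log(N/\delta_N)=O(\log N)$ and $q(n)=(\log n)^{o(1)}$. Hence $\log(1+m_N)\le(\log N)^{1+o(1)}$, whereas $\log\log n_N\sim(\log N)^{1/\gamma}$. So \eqref{qcond} holds in this case too.

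Assume \eqref{condsc}. Lemma~\ref{Lrearr} gives $\beta_n^\downarrow\le Cn^{-1/q(n)}\le n^{-1/(2q(n))}$ for large $n$. Put $\ell_N=n_N^{-1/N}$, which tends to $0$. For large $N$,
\begin{equation}\label{two}
\sum_{n\le n_N}\min(1,\beta_n^\downarrow)^{N/4}\le C,\qquad C_1(\beta^\downarrow_{n_N})^\nu\le\ell_N.
\end{equation}
Indeed, apart from a fixed number of initial terms, the summands are at most $n^{-2}$, and $\beta^\downarrow_{n_N}\le\ell_N^8$.

Let $E$ be the set of interior points $\eta$ of $I$ such that $\ch{\eta-\omega}\le\ell_{|\omega|}$ for infinitely many $\omega\in\Gamma$. Suppose that $\eta\notin E\cup\Gamma$ is an interior point of $I$. We claim that $\cN(\eta,\beta_n^\downarrow)\ge16q(n)$ for large $n$. Each $n$ for which this fails provides an $\omega$ with $N=|\omega|<16q(n)$ and $\ch{\eta-\omega}<C_1(\beta_n^\downarrow)^\nu$. Along an infinite sequence of such $n$ we would have $N\to\infty$, because $\eta\notin\Gamma$. Since $n>n_N$, \eqref{two} would then give $\eta\in E$. This proves the claim. It follows that $\mathfrak e(\eta,\beta_n^\downarrow)\le n^{-2}$ for large $n$, so $T_n(\eta)$ is bounded.

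By Lemma~\ref{Lspec}(i), it remains to show that $\mu(E)=0$. Let $\omega\in\Gamma\cap I$ have large order $N$. Every point of $\Gamma$ of smaller order is at distance at least $\delta_N$ from $\omega$. So $\cN(\omega,|\beta_m|)\ge N$ unless $C_1|\beta_m|^\nu>\delta_N$, which happens for at most $m_N+C$ indices $m$. By \eqref{growth} and \eqref{two},
\[
\log\|T_n(\omega)\|\le C(1+m_N)\qquad\text{for }n\le n_N.
\]
Since $1/\ell_N\le n_N$, Lemma~\ref{Lmass} and \eqref{qcond} give, for large $N$,
\[
\mu\{\eta\in I:\ch{\eta-\omega}\le\ell_N\}\le e^{(C-N)(1+m_N)}\le e^{-N/2}.
\]
By \eqref{count}, these bounds are summable over $\omega\in\Gamma\cap I$. Each point of $E$ lies in infinitely many of these sets, so $\mu(E)=0$ by the Borel--Cantelli lemma.

Thus, on $\partial\mathbb D$ or $(-2,2)$, the measure $\mu_s$ is carried by the points corresponding to $\Gamma$. For OPUC, undoing the rotation of Section 2 turns $\Gamma$ into $A+\Gamma$. For OPRL, the support of $\mu$ is countable outside $(-2,2)$ by Weyl's theorem.
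\end{proof}

\section{Opening a Gap}

From now on we consider \eqref{model} with independent $\phi$. After rescaling $f$, we may assume that $|\lambda_l|\le1$. We apply Section 4 with variables $\xi_0,\dots,\xi_d$ and phases $0,\phi_1,\dots,\phi_d$, omitting $\xi_0$ if $\lambda_0=0$. With $v=\operatorname{Re}\sum_l\xi_l$, take
\begin{equation}\label{MX}
M(\eta,\xi)=(1+v^2\det X)^{-1/2}(\one+vX)R(\eta),
\end{equation}
where
\[
X=-\begin{pmatrix}0&1\\1&0\end{pmatrix}\ \text{for OPUC},\qquad X=\frac{i}{2\sin(\eta/2)}\begin{pmatrix}1&1\\-1&-1\end{pmatrix}\ \text{for OPRL}.
\]
This $M$ has all the properties used in Section 4. Put
\[
\xi(t,\theta)=t\,(\lambda_0,\lambda_1e^{-i\theta_1},\dots,\lambda_de^{-i\theta_d}).
\]
Then $U\xi(t,\theta)=\xi(t,\theta+\phi)$ and $M_n(\eta)=M(\eta,\xi(f_n,\theta_0+n\phi))$. A frequency $m\cdot\phi$ with $m\in\Z^d$ has order $|m|=\sum|m_l|$. A monomial of degree $j$ with this frequency becomes a constant of modulus at most $1$ times $t^je^{im\cdot\theta}$, and we use this expression also for complex $t$. In particular,
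\[
\sigma(\eta,\xi(t,\theta))=\tau(\eta)t^\nu+O(t^{\nu+1})
\]
does not depend on $\theta$. The function $\tau$ governs the motion of the gaps.

\begin{lemma}\label{Ltwist}
The function $\tau$ does not depend on $I$ and has finitely many zeros in $(0,2\pi)$.
\end{lemma}

\begin{proof}
If $\nu=1$, the first step in Lemma~\ref{Lnf} gives $\tau=\lambda_0/\sin(\eta/2)$.

Let $\nu=2$. Write $W=\sum_mW_me^{im\cdot\theta}$ and $e^{Y_0}=\one+tB_1(\theta)+t^2B_2(\theta)+\cdots$. Note that $W_0X_{11}=0$. Comparing powers of $t$ in \eqref{nf} gives
\begin{align*}
B_1(\theta+\phi)R-RB_1&=WXR,\\
B_2(\theta+\phi)R-RB_2&=WXRB_1-\tfrac12(\det X)W^2R-\tfrac{i\tau}2\diag(1,-1)R.
\end{align*}
Solve the first equation in Fourier series, and average the $(1,1)$ entry of the second over $\theta$. The result is
\[
\frac{i\tau}2=\sum_m|W_m|^2\Bigl(-\frac{\det X}2+\frac{X_{11}^2}{e^{im\cdot\phi}-1}+\frac{X_{12}X_{21}}{e^{i(m\cdot\phi+\eta)}-1}\Bigr),
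\]
with the middle term omitted for $m=0$. Now use $(e^{iy}-1)^{-1}=-\frac12-\frac i2\cot\frac y2$, the identity $X_{11}^2+X_{12}X_{21}=-\det X$, and the symmetry $m\mapsto-m$. We obtain
\[
\tau(\eta)=-X_{12}X_{21}\sum_m|W_m|^2\cot\frac{\eta+m\cdot\phi}2.
\]
This is a rational function of $e^{i\eta}$ with a pole at $\eta=\phi_1$, so it is not identically zero.
\end{proof}

The size of a gap is governed by a sum over lattice paths, in analogy with the small coupling asymptotics for Hill's equation \cite{LK}. Let $k\in\Z_{\ge0}^d$ have odd order $K=|k|\ge3$, and put $\zeta_l=e^{i\phi_l}$. A \emph{path} is a sequence $0=m_0,m_1,\dots,m_K=k$ whose increments are standard basis vectors. Define
\[
\Sigma_k(\phi)=\sum_{\text{paths}}\ \prod_{j=1}^{K-1}\pi_j,\qquad\pi_j=\begin{cases}(\zeta^{m_j-k}-1)^{-1}&\text{OPUC, $j$ odd},\\(\zeta^{m_j}-1)^{-1}&\text{OPUC, $j$ even},\\(\zeta^{m_j-k}-1)^{-1}-(\zeta^{m_j}-1)^{-1}&\text{OPRL}.\end{cases}
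\]
With $D_m=\diag((\zeta^{m-k}-1)^{-1},(\zeta^m-1)^{-1})$, direct multiplication gives
\begin{equation}\label{paths}
\sum_{\text{paths}}\bigl(XD_{m_{K-1}}X\cdots D_{m_1}X\bigr)_{12}=X_{12}^K\,\Sigma_k(\phi).
\end{equation}
If $k=(K,0,\dots,0)$, there is only one path, and each $|\pi_j|\ge\ch{k\cdot\phi}/4$. So
\begin{equation}\label{onepath}
|\Sigma_k(\phi)|\ge(\ch{k\cdot\phi}/4)^K\qquad\text{for }k=(K,0,\dots,0).
\end{equation}
For other $k$ there may be cancellation between paths, and we control it on average. Let $\mathbb P$ and $\mathbb E$ refer to normalized Lebesgue measure.

\begin{lemma}\label{Lmahler}
For $h\ge1$, we have $\mathbb P\{\phi:|\Sigma_k(\phi)|<K^{-hK}\}\le C/h$, where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
View $\Sigma_k$ as a rational function of $\zeta$. When all $\zeta_l$ are real and greater than $1$, the paths give nonzero contributions of the same sign. So $\Sigma_k\not\equiv0$.

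Thus $\Sigma_k$ is a nonzero Laurent polynomial with integer coefficients, divided by a product of factors $\zeta^m-1$ with $m\ne0$. Each of these factors has $\mathbb E\log|\zeta^m-1|=0$. For the numerator, the mean of the logarithm of the modulus is nonnegative. This familiar property of Mahler measure follows by applying Jensen's formula in each variable in turn. So $\mathbb E\log^-|\Sigma_k|\le\mathbb E\log^+|\Sigma_k|$.

Let $\delta=\min_{0<|m|\le K}\ch{m\cdot\phi}$. Then $|\Sigma_k|\le(2d/\delta)^K$ and $\mathbb P(\delta<y)\le CK^dy$. Hence $\mathbb E\log^+|\Sigma_k|\le CK\log K$, and Markov's inequality finishes the proof.
\end{proof}

We also need a simple minimum modulus estimate. If $g$ is holomorphic on $\mathbb D$, $|g|\le1$, and $g(0)\ne0$, then
\begin{equation}\label{minmod}
\int_0^{1/2}\log\frac1{|g(y)|}\,dy\le C\log\frac1{|g(0)|}
\end{equation}
with an absolute constant. For zero-free $g$, and for a Blaschke factor whose zero has modulus greater than $3/4$, this follows from Harnack's inequality in $|y|<3/4$. For any other Blaschke factor, the left side is bounded and $|g(0)|\le3/4$. The general case follows by factorization.

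\begin{lemma}\label{Lgap}
Fix an independent $\phi$ and an admissible interval $I$ on which $\tau\ne0$. There is $c_1>0$ with the following property. Let $k\in\Z_{\ge0}^d$ have odd order $K\ge3$, and suppose that $k\cdot\phi$ has a representative $\eta_k\in I$. Let $0<\psi\le c_1$, $h\ge1/c_1$, and an integer $n_0$ satisfy
\begin{enumerate}[\rm(a)]
\item $\ch{m\cdot\phi}\ge\psi$ for $0<|m|\le2h^2K$;
\item $|\Sigma_k(\phi)|\ge\psi^{hK}$;
\item $n_0\ge\psi^{-h^2K}$ and $f_{n_0}^{\,\nu}\ge\psi$.
\end{enumerate}
Then $\Phi\ge\exp(n_0^{\kappa/5})$ on a subset of $[\eta_k-\psi,\eta_k+\psi]$ of Lebesgue measure at least $c_1\psi$.
\end{lemma}

\begin{proof}
Constants below do not depend on $k,\psi,h,n_0$, and $c_1$ is chosen last.

\emph{Step 1: reduction to one resonance.} Apply Lemma~\ref{Lelim} with $\eta_0=\eta_k$, $\delta=\psi$, and $r=(c_2\psi)^{1/\nu}$, where $c_2\le c_0$ is a small constant. For small $c_1$ we have $\psi^2\le r\le\psi^{1/2}$. Let $\Pi$ select the terms of order at most $h^2K$ with nonzero divisor. By (a), those divisors are at least $\psi$. At $\xi=\xi(t,\theta)$ we obtain
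\begin{equation}\label{reduced}
\widehat M=\begin{pmatrix}z_+&g_+e^{ik\cdot\theta}\\g_-e^{-ik\cdot\theta}&z_-\end{pmatrix}+O(\psi^{h^2K/6}),
\end{equation}
where the error consists of the terms of order greater than $h^2K$. The functions $z_\pm,g_\pm$ of $(\Delta,t)$ are holomorphic for $|\Delta|<c_0\psi$ and $|t|<r$. By Lemma~\ref{Lelim}(ii),
\[
z_\pm=e^{\pm i(\eta_k+\Delta+\sigma)/2}+O(|t|^3),\qquad g_\pm=O(|t|^3).
\]
For real arguments, $z_-=\bar z_+$ and $g_-=\bar g_+$.

\emph{Step 2: the position of the gap.} The function
\[
-i\log(e^{-i\eta_k}z_+/z_-)=\Delta+\tau(\eta_k+\Delta)t^\nu+O(|t|^{\nu+1})
\]
is holomorphic, is real for real arguments, and differs from $\Delta$ by at most $Cc_2\psi$. For small $c_2$, Rouch\'e's theorem shows that for each $t$ it has exactly one zero $\Delta(t)$ in $|\Delta|<c_0\psi/2$. This zero is holomorphic in $|t|<r$, is real for real $t$, and satisfies
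\[
\Delta(t)=-\tau(\eta_k)t^\nu+O(|t|^{\nu+1}).
\]
By Cauchy's estimate for the remainder,
\begin{equation}\label{speed}
|\Delta'(t)|\ge cr^{\nu-1}\qquad\text{for }r/4\le t\le r/2.
\end{equation}

\emph{Step 3: the size of the gap.} Let $G(t)=g_+(\Delta(t),t)$. The only monomial of frequency $k\cdot\phi$ and degree at most $K$ is $\bar\xi_1^{k_1}\cdots\bar\xi_d^{k_d}$. Let $g_*$ be its coefficient in $Z_{12}$ at $\Delta=0$. Then
\[
G(t)=g_*\lambda_1^{k_1}\cdots\lambda_d^{k_d}\,t^K+O(t^{K+1})\qquad(t\to0).
\]
To compute $g_*$, regard \eqref{conj} at $\Delta=0$ as an identity of formal series in independent variables $\xi,\bar\xi$. Set $\xi=0$, $\bar\xi_0=0$, and $\bar\xi_l=2y_l$ for $l\ge1$. Then $v=y_1+\dots+y_d$, composition with $U$ becomes $y\mapsto\zeta y=(\zeta_ly_l)_l$, and
\[
\widehat M=R(\eta_k)+2^Kg_*y^k\begin{pmatrix}0&1\\0&0\end{pmatrix}+O_{K+1}.
\]
Since $\zeta^m\ne1$ for $m\ne0$, we can take logarithms and solve
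\[
\chi(\zeta y)=(1+v^2\det X)^{1/2}\chi(y),\qquad\chi(0)=1,
\]
for a formal scalar series $\chi$. Let $u=\chi\diag(\zeta^k,1)B\binom01=\sum_mu_my^m$. By \eqref{MX} and \eqref{conj},
\[
(\one+vX)u(y)=\diag(\zeta^{-k},1)u(\zeta y)+e^{i\eta_k/2}2^Kg_*y^k\tbinom10+O_{K+1}.
\]
Thus $u_0=\binom01$, and $u_m=D_mX\sum_lu_{m-e_l}$ for $0<|m|<K$, where $e_l$ are the standard basis vectors and the sum is over $l$ with $m_l>0$. The first component of the equation at $m=k$, together with \eqref{paths}, gives
\[
e^{i\eta_k/2}2^Kg_*=X_{12}^K\,\Sigma_k(\phi).
\]
As $|X_{12}|\ge1/2$, assumption (b) yields $|g_*|\ge4^{-K}\psi^{hK}$.

By the maximum principle, $G(ry)/y^K$ is bounded by $1$ on $\mathbb D$. Its modulus at $0$ is at least $(cr)^K\psi^{hK}\ge\psi^{2hK}$. By \eqref{minmod} and Markov's inequality, there are a constant $C_2\ge1$ and a compact set $\mathcal T\subset[r/4,r/2]$ of measure at least $r/8$ such that
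\[
|G(t)|\ge g_0:=\psi^{C_2hK}\qquad(t\in\mathcal T).
\]
By \eqref{speed}, the set $\eta_k+\Delta(\mathcal T)$ has measure at least $c\psi$. It remains to bound $\Phi$ from below on this set.

\emph{Step 4: growth inside the gap.} Fix $t\in\mathcal T$, take $\Delta=\Delta(t)$ and $\eta=\eta_k+\Delta$, and write $B(\theta)=B(\xi(t,\theta))$ and $G=G(t)$. For $h\ge12C_2$, the error in \eqref{reduced} is $O(g_0^2)$. By Step 2, $z_+=e^{i\eta_k/2}|z_+|$. Taking determinants in \eqref{conj} gives $\det\widehat M=\det B(\theta)/\det B(\theta+\phi)$. This is at least $1$ at a maximum point of the positive function $\det B$. Therefore
\[
|z_+|\ge1-Cg_0^2.
\]

Let $n$ be the last index with $f_n\ge t$, and put $J=\lfloor n^{\kappa/2}\rfloor$. By (c), $n\ge n_0$, and $g_0\ge n_0^{-C_2/h}\ge n^{-\kappa/4}$ once $h\ge4C_2/\kappa$. So \eqref{reg} gives
\[
|f_{n+j}-t|\le Cn^{-\kappa/2}\le Cg_0^2\qquad(0\le j\le J).
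\]
Let $\theta\in\R^d$ represent $\theta_0+n\phi$, and put $\mathcal B_j=B(\theta+j\phi)R(k\cdot\theta+j\eta_k)$. These matrices and their inverses are uniformly bounded. By \eqref{conj} and \eqref{reduced},
\[
\mathcal B_{j+1}^{-1}M_{n+j}(\eta)\mathcal B_j=\begin{pmatrix}|z_+|&e^{-i\eta_k/2}G\\e^{i\eta_k/2}\bar G&|z_+|\end{pmatrix}+O(g_0^2).
\]
The displayed Hermitian matrix does not depend on $j$, and it has the positive eigenvalues $|z_+|\pm|G|$. For small $c_1$, the error has norm at most $|G|/8$, and $|z_+|\ge1-|G|/4$. In an orthonormal eigenbasis, a vector with $|y_2|\le|y_1|$ is therefore sent to one with
\[
|y_1'|\ge\bigl(|z_+|+\tfrac34|G|\bigr)|y_1|,\qquad|y_2'|\le\bigl(|z_+|-\tfrac34|G|\bigr)|y_1|.
\]
So this cone is invariant, and $|y_1|$ grows by a factor of at least $1+g_0/2$ at each step. It follows that
\[
\|T_{n+J}\|\,\|T_n\|\ge\|T_{n+J}T_n^{-1}\|\ge c(1+g_0/2)^J\ge c\exp(cn^{\kappa/4}).
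\]
Hence $\Phi(\eta)\ge cn^{-2}\exp(cn^{\kappa/4})$. Since $n\ge n_0\ge1/c_1$, this is at least $\exp(n_0^{\kappa/5})$ when $c_1$ is small.
\end{proof}

\section{Proof in the Divergent Case}

\begin{proof}[Proof of Theorem~\ref{T4}(i)]
We first choose the parameters of Lemma~\ref{Lgap} as functions of $K$. Given integers $h_K\ge2$, put
\[
n(K)=\bigl((d+1)h_K^2K\bigr)!,\qquad\psi_K=\min\bigl\{f_{n(K)}^{\,\nu},\ h_K^{-2d-1}K^{-d}\bigr\}.
\]
If $h_K$ is constant, then
\begin{equation}\label{div}
\sum_KK^{d-1}\psi_K=\infty.
\end{equation}
Otherwise, monotonicity would give $K^d\psi_K\to0$, so that $\psi_K=f_{n(K)}^\nu$ for large $K$. But $\sum K^{d-1}f_{n(K)}^\nu$ diverges, by the hypothesis and the monotonicity of $f$.

We can therefore let $h_K$ increase to infinity so slowly that \eqref{div} still holds: keep each value until the partial sum has gained $1$. Then $\psi_K$ is nonincreasing. Let $\mathcal K$ be the set of $k\in\Z_{\ge0}^d$ whose order $K\ge3$ is odd and satisfies $\psi_K\ge K^{-d-1}$. Restricting to odd $K$ preserves the divergence in \eqref{div}, and the terms with $\psi_K<K^{-d-1}$ have a finite sum. Hence
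\[
\sum_{k\in\mathcal K}\psi_{|k|}=\infty.
\]
For $k\in\mathcal K$ we take $h=h_K$, $\psi=\psi_K$, and $n_0=n(K)$. Condition (c) holds because $n(K)\ge K^{(d+1)h^2K}$. Call $k\in\mathcal K$ \emph{good} for $\phi$ if (a) and (b) hold as well. We claim that for the phases $\phi$ in the theorem,
\begin{equation}\label{cover}
\text{a.e.\ }\eta\in\T\text{ is within }\psi_{|k|}\text{ of }k\cdot\phi\text{ for infinitely many good }k.
\end{equation}

For almost every $\phi$, we adapt Cassels' doubly metric argument \cite[Chapter VII]{Cas}. Condition (a) fails with probability at most $C(h^2K)^d\psi\le C/h$. Since $\psi\le1/K$, Lemma~\ref{Lmahler} gives the same bound for (b). On the space of pairs $(\phi,\eta)\in\T^{d+1}$, let $\mathcal E_k$ be the event that $\eta$ is within $\psi_{|k|}$ of $k\cdot\phi$. It has probability $\psi_{|k|}/\pi$ and is independent of $\phi$. These events are pairwise independent, because $(\eta-k\cdot\phi,\eta-k'\cdot\phi)$ is uniform on $\T^2$ for $k\ne k'$.

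Let $\mathcal S_N$ count the $k\in\mathcal K$ with $|k|\le N$ for which $\mathcal E_k$ occurs, and let $\mathcal S_N'$ count those among them that are not good. Then
\[
\mathbb E\mathcal S_N\to\infty,\qquad\operatorname{Var}\mathcal S_N\le\mathbb E\mathcal S_N,\qquad\mathbb E\mathcal S_N'=o(\mathbb E\mathcal S_N),
\]
the last because $h_K\to\infty$. So $\mathcal S_N-\mathcal S_N'\to\infty$ in probability. This sequence is nondecreasing, so it tends to infinity almost surely. Fubini's theorem gives \eqref{cover} for almost every $\phi$.

Now let $d=1$ and let $\phi/2\pi$ be badly approximable, that is, $\ch{m\phi}\ge c/|m|$ for $m\ne0$. Then every large $k\in\mathcal K$ is good, by the definition of $\psi_K$ and \eqref{onepath}. Kurzweil's theorem \cite{Kur} states that if $y/2\pi$ is badly approximable and $\ell_j>0$ is nonincreasing with $\sum\ell_j=\infty$, then almost every point of $\T$ is within $\ell_j$ of $jy$ for infinitely many $j$. Apply it with $y=2\phi$ and $\ell_j=\psi_{2j+1}$ to the point $\eta-\phi$. The orders with $\psi_K<K^{-2}$ can be discarded by the Borel--Cantelli lemma. This proves \eqref{cover} in this case.

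Finally, fix an independent $\phi$ satisfying \eqref{cover}, and any $\theta_0$. Suppose that $E=\{\Phi\le C_0\}$ has positive measure for some $C_0$. By Lemma~\ref{Ltwist}, we can choose a density point $\eta$ of $E$ which has the property in \eqref{cover} and is interior to an admissible interval on which $\tau\ne0$. For infinitely many good $k$, Lemma~\ref{Lgap} shows that $[\eta-2\psi_{|k|},\eta+2\psi_{|k|}]\setminus E$ has measure at least $c_1\psi_{|k|}$. This is impossible at a density point. Hence $\Phi=\infty$ almost everywhere, and Lemma~\ref{Lspec}(ii) gives $w=0$ almost everywhere on $\partial\mathbb D$ or $(-2,2)$. For OPRL, $w$ vanishes outside $[-2,2]$ by Weyl's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}(ii)]
Suppose that $w$ has positive essential infimum on an interval $I$. After shrinking $I$, we may assume that it is admissible and that $\tau\ne0$ on it. Choose $k=(K,0,\dots,0)$, with $K\ge3$ odd, such that $\eta_k$ is interior to $I$. Put $h=1/c_1$.

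Since $f\notin\ell^{2\nu h^2K}$, there are arbitrarily large $n_0$ with $f_{n_0}^{\nu h^2K}\ge1/n_0$. For these, take $\psi=f_{n_0}^\nu\ge1/n_0$. Condition (c) holds. Conditions (a) and (b) hold for large $n_0$, because $k$ and $h$ are fixed and $\Sigma_k(\phi)\ne0$ by \eqref{onepath}. Lemma~\ref{Lgap} gives
\[
\int_I\Phi^{1/5}\,d\eta\ge c_1n_0^{-1}\exp\bigl(\tfrac15n_0^{\kappa/5}\bigr).
\]
The right side is unbounded, which contradicts Lemma~\ref{Lspec}(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C5}]
The formula for $\sigma_{\rm ac}(H)$ follows from Theorems~\ref{T2} and \ref{T4}(i) with $d=1$ and $\nu=2$. A change of boundary condition is a rank one perturbation by a cyclic vector, and it preserves the essential and absolutely continuous spectra. By \cite{DMS,Gor}, for a dense $G_\delta$ set of coupling constants such a perturbation has no eigenvalues in $\sigma(H)\supset[-2,2]$. This proves the last statement.
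\end{proof}

\begin{thebibliography}{99}

\bibitem{Cas} J. W. S. Cassels, \emph{An Introduction to Diophantine Approximation}, Cambridge University Press, 1957.

\bibitem{DMS} R. del Rio, N. Makarov, and B. Simon, \emph{Operators with singular continuous spectrum. II. Rank one operators}, Comm. Math. Phys. \textbf{165} (1994), 59--67.

\bibitem{Eli} L. H. Eliasson, \emph{Floquet solutions for the 1-dimensional quasi-periodic Schr\"odinger equation}, Comm. Math. Phys. \textbf{146} (1992), 447--482.

\bibitem{GN} L. Golinskii and P. Nevai, \emph{Szeg\H o difference equations, transfer matrices and orthogonal polynomials on the unit circle}, Comm. Math. Phys. \textbf{223} (2001), 223--259.

\bibitem{Gor} A. Ya. Gordon, \emph{Pure point spectrum under 1-parameter perturbations and instability of Anderson localization}, Comm. Math. Phys. \textbf{164} (1994), 489--505.

\bibitem{HY} X. Hou and J. You, \emph{Almost reducibility and non-perturbative reducibility of quasi-periodic linear systems}, Invent. Math. \textbf{190} (2012), 209--260.

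\bibitem{JS} J. Janas and S. Simonov, \emph{A Weyl--Titchmarsh type formula for a discrete Schr\"odinger operator with Wigner--von Neumann potential}, Studia Math. \textbf{201} (2010), 167--189.

\bibitem{JRV} \`A. Jorba, R. Ram\'irez-Ros, and J. Villanueva, \emph{Effective reducibility of quasi-periodic linear equations close to constant coefficients}, SIAM J. Math. Anal. \textbf{28} (1997), 178--188.

\bibitem{KP} S. Khan and D. B. Pearson, \emph{Subordinacy and spectral theory for infinite matrices}, Helv. Phys. Acta \textbf{65} (1992), 505--527.

\bibitem{KLS} A. Kiselev, Y. Last, and B. Simon, \emph{Modified Pr\"ufer and EFGP transforms and the spectral analysis of one-dimensional Schr\"odinger operators}, Comm. Math. Phys. \textbf{194} (1998), 1--45.

\bibitem{Kr1} H. Kr\"uger, \emph{Schr\"odinger operators with potential $V(n)=n^{-\gamma}\cos(2\pi n^\rho)$}, Contemp. Math. \textbf{552} (2011), 109--116.

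\bibitem{Kr2} H. Kr\"uger, \emph{On the existence of embedded eigenvalues}, J. Math. Anal. Appl. \textbf{395} (2012), 776--787.

\bibitem{Kur} J. Kurzweil, \emph{On the metric theory of inhomogeneous diophantine approximations}, Studia Math. \textbf{15} (1955), 84--112.

\bibitem{Last} Y. Last, \emph{Destruction of absolutely continuous spectrum by perturbation potentials of bounded variation}, Comm. Math. Phys. \textbf{274} (2007), 243--252.

\bibitem{LS} Y. Last and B. Simon, \emph{Eigenfunctions, transfer matrices, and absolutely continuous spectrum of one-dimensional Schr\"odinger operators}, Invent. Math. \textbf{135} (1999), 329--367.

\bibitem{LK} D. M. Levy and J. B. Keller, \emph{Instability intervals of Hill's equation}, Comm. Pure Appl. Math. \textbf{16} (1963), 469--476.

\bibitem{L1} M. Lukic, \emph{Orthogonal polynomials with recursion coefficients of generalized bounded variation}, Comm. Math. Phys. \textbf{306} (2011), 485--509; arXiv:1008.3844.

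\bibitem{L2} M. Lukic, \emph{Schr\"odinger operators with slowly decaying Wigner--von Neumann type potentials}, J. Spectr. Theory \textbf{3} (2013), 147--169.

\bibitem{L3} M. Lukic, \emph{A class of Schr\"odinger operators with decaying oscillatory potentials}, Comm. Math. Phys. \textbf{326} (2014), 441--458; arXiv:1207.5077.

\bibitem{LO} M. Lukic and D. C. Ong, \emph{Generalized Pr\"ufer variables for perturbations of Jacobi and CMV matrices}, J. Math. Anal. Appl. \textbf{444} (2016), 1490--1514; arXiv:1409.7116.

\bibitem{MN} A. M\'at\'e and P. Nevai, \emph{Orthogonal polynomials and absolutely continuous measures}, in: Approximation Theory IV, Academic Press, 1983, 611--617.

\bibitem{PS} F. Peherstorfer and R. Steinbauer, \emph{Orthogonal polynomials on the circumference and arcs of the circumference}, J. Approx. Theory \textbf{102} (2000), 96--119.

\bibitem{Sim} B. Simon, \emph{Bounded eigenfunctions and absolutely continuous spectra for one-dimensional Schr\"odinger operators}, Proc. Amer. Math. Soc. \textbf{124} (1996), 3361--3369.

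\bibitem{OPUC1} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle. Part 1}, American Mathematical Society, 2005.

\bibitem{OPUC2} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle. Part 2}, American Mathematical Society, 2005.

\bibitem{Rice} B. Simon, \emph{Szeg\H o's Theorem and Its Descendants}, Princeton University Press, 2011.

\bibitem{SS} B. Simon and T. Spencer, \emph{Trace class perturbations and the absence of absolutely continuous spectra}, Comm. Math. Phys. \textbf{125} (1989), 113--125.

\bibitem{Wei} J. Weidmann, \emph{Zur Spektraltheorie von Sturm--Liouville-Operatoren}, Math. Z. \textbf{98} (1967), 268--302.

\bibitem{Won} M.-W. L. Wong, \emph{Generalized bounded variation and inserting point masses}, Constr. Approx. \textbf{30} (2009), 1--15.

\end{thebibliography}

\end{document}
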